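\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\id}{\textup{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Exotic coactions and QWEP]{Exotic coactions and the failure of QWEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for a large class of discrete groups, containing the free groups and all virtually special groups, every coaction on an exact or QWEP $C^*$-algebra is normal.
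In fact the identity map of $C^*(\F_\infty)$ factors approximately, by completely positive contractions, through matrices over any nonzero invariant ideal that meets the fixed-point algebra trivially.
Thus for these groups no exotic group $C^*$-algebra carrying a coaction is QWEP, and the kernel of the regular representation of a crossed product is either zero or neither exact nor QWEP.
An action of such a group on a compact space is amenable if and only if its full crossed product is QWEP.
\end{abstract}

\maketitle

\section{Introduction}

Between the full and the reduced $C^*$-algebra of a nonamenable group $G$ there can be many others.
Kaliszewski, Landstad, and Quigg \cite{KLQ} showed that those carrying a coaction of $G$ are the algebras $C^*_E(G)$, where $E$ is a nonzero $G$-invariant weak*-closed ideal of the Fourier-Stieltjes algebra $B(G)$.
They attached to each such $E$ a crossed product $B\rtimes_{\alpha,E}G$, and set the goal of understanding all coactions, from the normal ones to the maximal ones.
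Exotic crossed products have since become important in connection with the Baum-Connes conjecture \cite{BGW,BEW}.
Many constructions are now known (see \cite{BG,Okayasu,SW,KSSS}), but they say little about what an \emph{arbitrary} non-normal coaction must look like.

The closest earlier work that we know is by Ruan and Wiersma \cite{RW}.
They showed that large families of exotic group $C^*$-algebras fail local reflexivity, exactness, and the local lifting property; see \cite{ABSW} for quantum groups.
We regard the non-exactness of $C^*_E(G)$ for residually finite $G$ as theirs.
Those results concern the way the algebra is put together from the reduced algebra and the kernel of the regular representation.
The kernel itself could a priori be very tame, and in the presence of property~(T) there are exotic crossed products containing the compact operators as an exotic ideal \cite{EPZ}.

Here we study that kernel, for an arbitrary coaction of a group in a class $\HH$ defined by hierarchies of actions on trees.
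The class contains the free groups, right-angled Artin groups, braid groups, finitely generated Coxeter groups, and cubulated hyperbolic groups, and it is closed under subgroups and extensions.
Recall that a $C^*$-algebra is \emph{QWEP} if it is a quotient of one with the weak expectation property.
By the negative solution of Connes' embedding problem \cite{MIP}, $C^*(\F_\infty)$ is not QWEP.
For $G\in\HH$ our main results are these:
\begin{itemize}
\item If a coaction of $G$ is not normal, then the identity map of $C^*(\F_\infty)$ factors approximately through matrices over the kernel of its normalization. The same holds for every nonzero invariant ideal inside that kernel.
\item Every coaction of $G$ on an exact or QWEP $C^*$-algebra is normal. In particular, $C^*_E(G)$ can be QWEP only for $E=B_r(G)$.
\item An action of $G$ on a compact space $Z$ is amenable if and only if the full crossed product $C(Z)\rtimes G$ is QWEP.
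\end{itemize}
(The precise statements are Theorem~\ref{main} and Corollaries~\ref{normal}--\ref{compact}.)
So for these groups the failure of Connes embedding appears as soon as a coaction is not normal, however close to normal it is.
We do not treat all groups.
The first statement is false for every infinite group with property~(T), and we do not decide whether $C^*(G)$ can be QWEP for some nonamenable $G$.

Section~\ref{prelim} contains preliminaries.

In Section~\ref{trees} we deform a coaction by the positive definite functions $r^{d(o,go)}$ of a tree, which go back to Haagerup \cite{Haagerup}.
Norm-continuous families of representations realizing them are used in \cite{JV,PS}.
The main point is an estimate for the powers of a fixed element that is uniform in the exponent.

In Section~\ref{labels} we label a sparse random set of edges by three free involutions.
The estimate of Section~\ref{trees} shows that the randomness averages out, so that each involution can be recovered from an element of the kernel.

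In Section~\ref{hier} we prove the main theorem by induction on a hierarchy, and in Section~\ref{apps} we apply it to exotic group algebras and crossed products.

\section{Preliminaries}\label{prelim}

Groups are countable and discrete, with identity $1$.
Ideals are closed and two-sided, $\otimes$ is the minimal tensor product, and \emph{ccp} means contractive and completely positive.
Our reference for exactness, the lifting property, and QWEP is \cite{BO}.

Coactions are full and nondegenerate, as in \cite{KLQ}.
Let $\delta:A\to A\otimes C^*(G)$ be a coaction, and put
\[
A_g=\{a\in A:\delta(a)=a\otimes g\}.
\]
Then $A_gA_h\subset A_{gh}$ and $A_g^*=A_{g\inv}$, and the $*$-algebra $A_c$ of finite sums $a=\sum_g a_g$ with $a_g\in A_g$ is dense in $A$ \cite{Quigg}.
For $S\subset G$ let $A_S$ be the closed span of the $A_g$ with $g\in S$.
For $f\in B(G)$ put $f\cdot a=(\id\otimes f)(\delta(a))$, so that $f\cdot a=f(g)a$ for $a\in A_g$.
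If $f$ is supported in $S$, then $f\cdot A\subset A_S$.
If $H$ is a subgroup, then $\delta$ restricts to a coaction of $H$ on $A_H$, and $a\mapsto\chi_H\cdot a$ is a conditional expectation onto $A_H$.

Given a representation $\pi$ of $A$ and a unitary representation $\sigma$ of $G$, we write $\pi\boxtimes\sigma=(\pi\otimes\sigma)\circ\delta$.
This is the representation of $A$ with $a_g\mapsto\pi(a_g)\otimes\sigma(g)$.

An ideal $J$ of $A$ is \emph{invariant} if $\delta$ descends to a coaction on $A/J$.
In that case $B(G)\cdot J\subset J$.

\begin{defn}
An ideal $J$ of $A$ is \emph{$\delta$-exotic} if it is nonzero and invariant and $J\cap A_1=\{0\}$.
\end{defn}

\begin{ex}\label{kernel}
The kernel of $(\id\otimes\lambda)\circ\delta$ is invariant and meets $A_1$ trivially, and $\delta$ is \emph{normal} when this kernel is zero \cite{Quigg}.
So a non-normal coaction has a $\delta$-exotic ideal.
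For the dual coaction on $B\rtimes_{\alpha,E}G$ \cite[Theorem~6.2]{KLQ}, this is the kernel of the map onto $B\rtimes_{\alpha,r}G$.

If $E'\subsetneq E$ are nonzero $G$-invariant weak*-closed ideals of $B(G)$, then the kernel of $C^*_E(G)\to C^*_{E'}(G)$ is also $\delta$-exotic, by \cite[Corollary~3.13]{KLQ}.
\end{ex}

\begin{lem}\label{imprimitivity}
Let $J$ be an invariant ideal, and let $Y$ be a $G$-set with $J\cap A_{G_y}=\{0\}$ for every stabilizer $G_y$.
Let $\tau$ be a unitary representation of $G$ on $\bigoplus_{y\in Y}K_y$ such that $\tau(g)K_y=K_{gy}$.
Then $\pi\boxtimes\tau$ vanishes on $J$ for every representation $\pi$ of $A$.
\end{lem}

\begin{proof}
Let $x\in J$, $\zeta\in K_y$, and $\zeta'\in K_{y'}$.
The function $f(g)=\<\tau(g)\zeta,\zeta'\>$ is supported in a single coset $hG_y$.
Thus $z=f\cdot x$ satisfies $z^*z\in J\cap A_{G_y}$, so $z=0$.
Hence for all $\xi,\xi'$,
\[
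\<(\pi\boxtimes\tau)(x)(\xi\otimes\zeta),\xi'\otimes\zeta'\>=\<\pi(z)\xi,\xi'\>=0.\qedhere
\]
\end{proof}

\begin{lem}\label{amenable}
If $J$ is $\delta$-exotic and $N$ is a normal subgroup with $G/N$ amenable, then $J\cap A_N\ne\{0\}$.
In particular, coactions of amenable groups have no $\delta$-exotic ideals.
\end{lem}

\begin{proof}
Otherwise $\pi\boxtimes\lambda_{G/N}$ vanishes on $J$ for every $\pi$, by Lemma~\ref{imprimitivity}.
Since $\lambda_{G/N}$ weakly contains the trivial representation, every $\pi$ vanishes on $J$, which is absurd.
\end{proof}

The following is the property that we will establish for $\delta$-exotic ideals.

\begin{defn}
A $C^*$-algebra $D$ is \emph{wild} if there are ccp maps
\[
C^*(\F_\infty)\xrightarrow{\ \psi_n\ }M_{d_n}(D)\xrightarrow{\ \varphi_n\ }C^*(\F_\infty)
\]
such that $\|\varphi_n\psi_n(x)-x\|\to0$ for all $x\in C^*(\F_\infty)$.
\end{defn}

Every separable unital $C^*$-algebra with the lifting property is a completely positive retract of $C^*(\F_\infty)$.
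So the identity map of any such algebra also factors approximately through matrices over a wild algebra.

\begin{lem}\label{wild}
A $C^*$-algebra with a wild ideal is neither exact nor QWEP.
\end{lem}

\begin{proof}
Both properties pass to ideals and to matrix algebras, so we may assume that the algebra $D$ is itself wild.
Write $C=C^*(\F_\infty)\subset B(K)$.

If $D$ is exact, then each $\varphi_n$ is nuclear as a map into $B(K)$.
Hence so is the inclusion of $C$, and $C$ is exact.
This contradicts \cite{Wassermann}.

If $D$ is QWEP, write $M_{d_n}(D)$ as a quotient of an algebra $W_n$ with the weak expectation property.
By theorems of Kirchberg (see \cite{Kirchberg} and \cite[Chapter~13]{BO}), $\psi_n$ lifts to a ccp map $C\to W_n$, and $W_n\otimes_{\max}C=W_n\otimes C$.
Thus
\[
\|(\varphi_n\psi_n\otimes\id)(t)\|_{\max}\le\|t\|_{\min}
\]
for $t$ in the algebraic tensor product $C\odot C$.
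In the limit we get $C\otimes_{\max}C=C\otimes C$.
By \cite{Kirchberg} this would give a positive answer to Connes' embedding problem, contrary to \cite{MIP}.
\end{proof}

From now on
\[
\Lambda=\Z_2*\Z_2*\Z_2,
\]
with generators $u_1,u_2,u_3$.
We fix a faithful unital representation $C^*(\Lambda)\subset B(\mathcal L)$.
The next lemma is a multiplicative domain argument of the kind used in \cite{Pisier}.

\begin{lem}\label{criterion}
Suppose that for every $\epsilon>0$ there are $d\ge1$, self-adjoint contractions $z_1,z_2,z_3\in M_d(D)$, and a ccp map $\varphi:M_d(D)\to C^*(\Lambda)$ with $\|\varphi(z_j)-u_j\|\le\epsilon$ for each $j$.
Then $D$ is wild.
\end{lem}

\begin{proof}
The self-adjoint unitaries
\[
\begin{pmatrix}z_j&(1-z_j^2)^{1/2}\\(1-z_j^2)^{1/2}&-z_j\end{pmatrix}
\]
define a homomorphism of $C^*(\Lambda)$.
Its upper left corner is a ccp map $\psi_0$ into the unitization of $M_d(D)$, with $\psi_0(u_j)=z_j$.
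Choose a positive contraction $k\in M_d(D)$ with $\|kz_jk-z_j\|\le\epsilon$.
Put $\psi=k\psi_0(\cdot)k$ and $\Theta=\varphi\psi$, so that $\|\Theta(u_j)-u_j\|\le2\epsilon$.

Write $\Theta=V^*\rho(\cdot)V$, with $\rho$ a unital representation and $\|V\|\le1$.
Then
\[
\|\rho(u_j)V-Vu_j\|^2\le\|2-\Theta(u_j)u_j-u_j\Theta(u_j)\|\le4\epsilon.
\]
So $\|\rho(u)V-Vu\|\le2n\sqrt\epsilon$ for $u\in\Lambda$ of length at most $n$.
Since $\Theta(u)=V^*\rho(u_1)\rho(u_1u)V$, for such $u$ we get
\[
\|\Theta(u)-u\|\le2(n+1)\sqrt\epsilon+2\epsilon.
\]
Thus $\Theta\to\id$ pointwise as $\epsilon\to0$.
Finally, $\Lambda$ contains $\F_\infty$, and there is a conditional expectation of $C^*(\Lambda)$ onto $C^*(\F_\infty)$.
\end{proof}

\begin{lem}\label{subgroup}
Let $J$ be $\delta$-exotic, and let $H$ be a subgroup with $J\cap A_H\ne\{0\}$.
Then $J\cap A_H$ is exotic for the coaction of $H$ on $A_H$, and if it is wild then so is $J$.
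\end{lem}

\begin{proof}
The coaction on $A/J$ restricts to a coaction of $H$ on the image of $A_H$, which proves the first assertion.
For the second, $x\mapsto\chi_H\cdot x$ is a ccp retraction of $J$ onto $J\cap A_H$.
\end{proof}

\section{Coactions and trees}\label{trees}

In this section and the next, $G$ acts without inversions on a tree with set of (unoriented) edges $\EE$.
We are given a coaction $\delta$ of $G$ on $A$ and a $\delta$-exotic ideal $J$ such that
\begin{equation}\label{standing}
J\cap A_{G_v}=\{0\}\quad\text{for every vertex $v$.}
\end{equation}
Let $q:A\to A/J$ be the quotient map.
We call a unitary representation $\tau$ of $G$ \emph{negligible} if $\pi\boxtimes\tau$ vanishes on $J$ for every $\pi$.

Fix a vertex $o$.
Let $c(g)\subset\EE$ be the set of edges on the geodesic from $o$ to $go$, and let $\ell(g)=|c(g)|$.
We have
\[
c(gh)=c(g)\mathbin\triangle gc(h).
\]
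Let $U$ be a self-adjoint unitary on a Hilbert space $K$ with a distinguished unit vector.
Form the infinite tensor product $\bigotimes_{e\in\EE}K$ along that vector, with vacuum vector $\Omega$.
Let $\kappa$ be the representation of $G$ that permutes the factors.
For finite $S\subset\EE$ let $U_S$ act by $U$ in each factor $e\in S$.
By the identity above,
\[
\sigma_U(g)=U_{c(g)}\kappa(g)
\]
is a unitary representation of $G$.
For $0\le r\le1$ let $\sigma_r=\sigma_{U_r}$, where $K=\C^2$, the first basis vector is distinguished, and
\[
U_r=\begin{pmatrix}r&\sqrt{1-r^2}\\\sqrt{1-r^2}&-r\end{pmatrix}.
\]
Then
\begin{equation}\label{gram}
\<\sigma_r(g)\Omega,\sigma_r(h)\Omega\>=r^{|c(g)\mathbin\triangle c(h)|}.
\end{equation}
In particular $h_r(g)=r^{\ell(g)}$ is the coefficient of $\Omega$.
We also have
\begin{equation}\label{continuous}
\|\sigma_r(g)-\sigma_{r'}(g)\|\le\ell(g)\|U_r-U_{r'}\|,
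\qquad
\|U_r-U_1\|=\sqrt{2-2r}.
\end{equation}

\begin{lem}\label{negligible}\
\begin{enumerate}
\item $\sigma_0$ is negligible.
\item $\sigma_1$ fixes $\Omega$, and its restriction to $\Omega^\perp$ is negligible.
\item If $rr'<1$, then $\sigma_r\otimes\sigma_{r'}$ is the direct sum of $\sigma_{rr'}$ and a negligible representation.
\end{enumerate}
\end{lem}

\begin{proof}
A subgroup with a bounded orbit fixes a vertex \cite[I.4.3]{Serre}.
So by \eqref{standing}, Lemma~\ref{imprimitivity} applies to any $G$-set whose stabilizers have bounded orbits in the tree.
One such $G$-set consists of the nonempty finite subsets of $\EE$.

The space of $\sigma_r$ has an orthonormal basis $\Omega_S$ indexed by the finite sets $S\subset\EE$, with $\Omega_\emptyset=\Omega$.

(1) We have $\sigma_0(g)\Omega_S=\Omega_{c(g)\mathbin\triangle gS}$.
If $c(g)\mathbin\triangle gS=S$ then $\ell(g)\le2|S|$, so the stabilizers of this action have bounded orbits.

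(2) We have $\sigma_1(g)\Omega=\Omega$ and $\sigma_1(g)\Omega_S=\pm\Omega_{gS}$.

(3) The tensor product is $\sigma_U$ for $U=U_r\otimes U_{r'}$ on $K=\C^2\otimes\C^2$.
The distinguished vector and its image under $U$ have inner product $rr'$.
They span a $U$-invariant plane $K_0$, on which $U$ has the matrix $U_{rr'}$.
Decompose $\bigotimes_eK$ according to the finite set $S$ of factors in which $K_0^\perp$ occurs instead of $K_0$.
Then $\sigma_U(g)$ maps the summand for $S$ onto the summand for $gS$, and the summand for $S=\emptyset$ is $\sigma_{rr'}$.
\end{proof}

Approximating a nonzero element of $J$ by an element $x\in A_c$ and normalizing $x^*x$, we obtain $a\in A_c$ with
\[
a\ge0,\qquad\|a\|=1,\qquad\gamma:=\|q(a)\|<1.
\]
We fix this element, and put $L=\sum_g\ell(g)\|a_g\|$.
Note that $\|(\pi\boxtimes\tau)(a)\|\le\gamma$ whenever $\tau$ is negligible.

The supports of the powers $a^m$ may grow exponentially.
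Nevertheless $\sigma_r$ affects them almost as if it were the scalar function $h_r$, with an error that does not accumulate with $m$.

\begin{lem}\label{powers}
Let $\pi$ be a representation of $A$, and let $p$ be the projection onto $\C\Omega$.
For $0\le r\le1$ and $m\ge1$,
\[
\bigl\|(\pi\boxtimes\sigma_r)(a^m)-\pi(h_r\cdot a^m)\otimes p\bigr\|
\le\eta(m,r):=2\gamma^m+\frac{2L\sqrt{2-2r}}{1-\gamma}.
\]
\end{lem}

\begin{proof}
Put $T_r=(\pi\boxtimes\sigma_r)(a)$, $P=1\otimes p$, and $Q=1-P$.
Then $0\le T_r\le1$, and $\|T_r-T_1\|\le L\sqrt{2-2r}$ by \eqref{continuous}.
By Lemma~\ref{negligible}(2), $T_1$ commutes with $Q$ and $\|QT_1\|\le\gamma$.
Hence
\[
\|QT_r^m\|\le\gamma\|QT_r^{m-1}\|+L\sqrt{2-2r},
\]
and by induction $\|QT_r^m\|\le\eta(m,r)/2$.
Now use
\[
T_r^m-PT_r^mP=QT_r^m+PT_r^mQ
\quad\text{and}\quad
PT_r^mP=\pi(h_r\cdot a^m)\otimes p.\qedhere
\]
\end{proof}

Next we find a representation in which the norm of $a$ drops under every deformation.

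\begin{lem}\label{critical}
There is a representation $\pi$ of $A$ such that the function $n(r)=\|(\pi\boxtimes\sigma_r)(a)\|$ satisfies
\[
1-L(1-r)\le n(r)<1\quad\text{for $0\le r<1$.}
\]
\end{lem}

\begin{proof}
Let $\pi_0$ be faithful, and put $n_0(r)=\|(\pi_0\boxtimes\sigma_r)(a)\|$.
This function is continuous by \eqref{continuous}, and is at most $1$.
By Lemma~\ref{negligible}, $n_0(0)\le\gamma$ and $n_0(1)=1$.
Let $r_*>0$ be the least number with $n_0(r_*)=1$, and take $\pi=\pi_0\boxtimes\sigma_{r_*}$.
For $r<1$, Lemma~\ref{negligible}(3) gives
\[
n(r)\le\max\{\gamma,n_0(r_*r)\}<1.
\]
On the other hand,
\[
n(r)\ge\|\pi(h_r\cdot a)\|\ge\|\pi(a)\|-\sum_g\bigl(1-r^{\ell(g)}\bigr)\|a_g\|\ge1-L(1-r).\qedhere
\]
\end{proof}

We keep this $\pi$ until the end of Section~\ref{labels}.

\begin{lem}\label{scale}
For every $\epsilon>0$ there are $t\in(0,1/4)$ and $m\ge1$ such that $\eta(m,1-4t)<\epsilon$ and the self-adjoint element
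\[
y=\tfrac12(h_{1-2t}-h_{1-4t})\cdot a^m
\]
satisfies $\|\pi(y)\|\ge1/20$.
\end{lem}

\begin{proof}
Put $R(s)=-\log n(1-s)$.
By Lemma~\ref{critical}, $0<R(s)\le2Ls$ for small $s>0$.
We claim that there are arbitrarily small $s$ with
\begin{equation}\label{doubling}
R(2s)\ge\tfrac32R(s).
\end{equation}
Otherwise, for some small $s_0$ we would have $R(2^{-k}s_0)\ge(2/3)^kR(s_0)$ for all $k$, contradicting the upper bound.

Let $s\to0$ through values satisfying \eqref{doubling}, and put $t=s/2$ and $m=\lceil1/R(s)\rceil$.
Then $m\to\infty$, so $\eta(m,1-2t)\le\eta(m,1-4t)\to0$.
Moreover
\[
n(1-2t)^m\to\exp(-1)\quad\text{and}\quad n(1-4t)^m\le\exp(-3/2).
\]
By Lemma~\ref{powers}, $\|\pi(h_r\cdot a^m)\|$ is within $\eta(m,r)$ of $n(r)^m$.
Therefore
\[
\liminf\|\pi(y)\|\ge\tfrac12\bigl(\exp(-1)-\exp(-3/2)\bigr)>\tfrac1{20}.\qedhere
\]
\end{proof}

\section{Random labellings}\label{labels}

Recall that a subgroup is \emph{separable} if it is an intersection of subgroups of finite index.

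\begin{thm}\label{tree theorem}
Under the assumptions of Section~\ref{trees}, if all edge stabilizers are separable in $G$, then $J$ is wild.
\end{thm}

\begin{proof}
Let $0<\epsilon<1/40$, and take $t$, $m$, and $y$ from Lemma~\ref{scale}.
Write $b=a^m=\sum_{g\in F}b_g$, where $F$ is finite and contains $1$.
Note that $\|q(b)\|=\gamma^m<\epsilon$.
We will verify the hypothesis of Lemma~\ref{criterion}, with error $80\epsilon$.

\medskip
\emph{Step 1: a finite space of labellings.}
Put $\EE_0=\bigcup_{g\in F}c(g)$.
There is a normal subgroup $N$ of finite index such that the edges of $\EE_0$ lie in distinct $N$-orbits.
Indeed, suppose that $e$ and $he\ne e$ both belong to $\EE_0$.
There is a subgroup of finite index that contains $G_e$ but not $h$.
If $N$ is contained in this subgroup then $he\notin Ne$, and there are only finitely many pairs to consider.

Let $Y$ be the finite $G$-set of $N$-orbits in $G\EE_0$, and let $X=\{0,1,2,3\}^Y$.
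Give $X$ the $G$-invariant product measure $\nu$ under which each coordinate is $0$ with probability $1-3t$ and is each of $1,2,3$ with probability $t$.
We regard $x\in X$ as a function on $\EE$ that vanishes off $G\EE_0$, so that $(gx)(e)=x(g\inv e)$.

Put $u_0=1\in\Lambda$.
If $e_1,\dots,e_n$ are the successive edges from $o$ to $go$, define
\[
w(g,x)=u_{x(e_1)}\cdots u_{x(e_n)}\in\Lambda.
\]
Backtracking does not change such a product, because $u_j^2=1$.
Hence
\begin{equation}\label{cocycle}
w(gh,x)=w(g,x)\,w(h,g\inv x).
\end{equation}

Let $\zeta_x=\nu(x)^{-1/2}\chi_{\{x\}}$ be the standard orthonormal basis of $L^2(X,\nu)$, and let $\theta_{x,x'}$ be the corresponding matrix units of $M_X=B(L^2(X,\nu))$.
For $u\in\Lambda$, let $\mathcal M_u\subset M_X\otimes A$ be the closed span of the spaces
\[
\theta_{x,g\inv x}\otimes A_g\quad\text{with $w(g,x)=u$.}
\]
By \eqref{cocycle}, $\mathcal M_u\mathcal M_{u'}\subset\mathcal M_{uu'}$.

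\medskip
\emph{Step 2: detecting one label.}
Fix $j\in\{1,2,3\}$.
Let $\tilde X=X\times\{\pm1\}^Y$, where the new coordinates $s(Ne)$ are independent fair signs.
For $e\in\EE$ define two functions on $\tilde X$ by
\[
s^\pm_e=\begin{cases}
1&\text{if $x(e)=0$,}\\
\pm1&\text{if $x(e)=j$,}\\
s(Ne)&\text{otherwise.}
\end{cases}
\]
For either choice of sign, the $s_e^\pm$ with $e\in\EE_0$ are independent.
Their mean is $r_+=1-2t$ or $r_-=1-4t$, respectively.

Put $W^\pm_g=\prod_{e\in c(g)}s^\pm_e$.
The formula
\[
(\tau^\pm(g)\phi)(\tilde x)=W^\pm_g(\tilde x)\,\phi(g\inv\tilde x)
\]
defines unitary representations $\tau^\pm$ of $G$ on the finite-dimensional space $L^2(\tilde X)$.
Let $v_j\in M_X\otimes A$ be the compression to $L^2(X,\nu)\subset L^2(\tilde X)$ of
\[
\frac12\Bigl(\sum_g\tau^+(g)\otimes b_g-\sum_g\tau^-(g)\otimes b_g\Bigr).
\]
Each of the two sums is the image of $b$ under a homomorphism of $A$, so $v_j$ is self-adjoint.
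Because $A/J$ carries a coaction, the same observation applies to $q(b)$, and gives
\begin{equation}\label{small}
\|(\id\otimes q)(v_j)\|\le\gamma^m<1/40.
\end{equation}

For $g\in F$, let $f(g,x)$ be the average of $\frac12(W_g^+-W_g^-)$ over the signs $s$.
The edges of $c(g)$ lie in distinct $N$-orbits, so $f(g,x)=0$ if $x$ takes a value outside $\{0,j\}$ on $c(g)$.
Otherwise $f(g,x)$ is $1$ or $0$ according as $j$ occurs an odd or an even number of times on $c(g)$.
Thus $f(g,x)\ne0$ implies $w(g,x)=u_j$, and so
\begin{equation}\label{degree}
v_j=\sum_{g\in F}\sum_{x\in X}f(g,x)\,\theta_{x,g\inv x}\otimes b_g\in\mathcal M_{u_j}.
\end{equation}

\medskip
\emph{Step 3: a common approximate eigenvector.}
By independence and \eqref{gram}, the functions $W^\pm_g$ for $g\in F$ have the same inner products as the vectors $\sigma_{r_\pm}(g)\Omega$.
Here the constant function $\mathbf1=W_1^\pm$ corresponds to $\Omega$.
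So for every unit vector $\xi$ in the space of $\pi$, Lemma~\ref{powers} gives
\[
\Bigl\|\sum_gW^\pm_g\otimes\pi(b_g)\xi-\mathbf1\otimes\pi(h_{r_\pm}\cdot b)\xi\Bigr\|\le\eta(m,r_\pm)<\epsilon.
\]
Since $W_g^\pm=\tau^\pm(g)\mathbf1$, taking half the difference and projecting onto $L^2(X,\nu)$ yields
\[
\|(\id\otimes\pi)(v_j)(\mathbf1\otimes\xi)-\mathbf1\otimes\pi(y)\xi\|<\epsilon.
\]
The element $y$ does not depend on $j$.
By Lemma~\ref{scale} we can choose a real number $\beta$ with $|\beta|\ge1/20$ and a unit vector $\xi$ with $\|\pi(y)\xi-\beta\xi\|<\epsilon$.
Putting $\Xi=\mathbf1\otimes\xi$, we have
\[
\|(\id\otimes\pi)(v_j)\Xi-\beta\Xi\|<2\epsilon\quad\text{for $j=1,2,3$.}
\]

Let $\Phi$ be the continuous odd function that is $0$ on $[0,1/40]$, is $\operatorname{sgn}\beta$ on $[1/20,\infty)$, and is affine in between.
It is $40$-Lipschitz, and $\Phi(\beta)=1$.
Put $z_j=\Phi(v_j)$.
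This is a self-adjoint contraction, and it lies in $M_X\otimes J$ by \eqref{small}.
It is a limit of odd polynomials in $v_j$, so it lies in $\mathcal M_{u_j}$ by \eqref{degree}.
By the spectral theorem,
\begin{equation}\label{eigen}
\|(\id\otimes\pi)(z_j)\Xi-\Xi\|\le80\epsilon.
\end{equation}

\medskip
\emph{Step 4: the map to $C^*(\Lambda)$.}
By \eqref{cocycle},
\[
\tau(g)=\sum_{x\in X}\theta_{x,g\inv x}\otimes w(g,x)
\]
is a unitary representation of $G$ on $L^2(X,\nu)\otimes\mathcal L$.
Define an isometry $V$ on $\mathcal L$ by
\[
V\omega=\sum_{x\in X}\nu(x)^{1/2}\,\zeta_x\otimes\xi\otimes\zeta_x\otimes\omega,
\]
and a ccp map on $M_X\otimes A$ by
\[
\varphi(z)=V^*\bigl(\id\otimes(\pi\boxtimes\tau)\bigr)(z)V.
\]
For $k\in A_g$, the invariance of $\nu$ gives
\[
\varphi(\theta_{x,x'}\otimes k)=\begin{cases}
\nu(x)\<\pi(k)\xi,\xi\>\,w(g,x)&\text{if $x'=g\inv x$,}\\
0&\text{otherwise.}
\end{cases}
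\]
Hence $\varphi$ takes values in $C^*(\Lambda)$, and
\[
\varphi(z)=\<(\id\otimes\pi)(z)\Xi,\Xi\>\,u\quad\text{for $z\in\mathcal M_u$.}
\]
Now \eqref{eigen} gives $\|\varphi(z_j)-u_j\|\le80\epsilon$.
Restricting $\varphi$ to $M_X\otimes J$, we conclude from Lemma~\ref{criterion} that $J$ is wild.
\end{proof}

\section{Hierarchies}\label{hier}

\begin{defn}\label{class}
Let $\HH$ be the smallest class of countable groups that contains the trivial group and contains $G$ whenever one of the following holds:
\begin{enumerate}
\item $G$ has a normal subgroup $N\in\HH$ with $G/N$ amenable;
\item $G$ acts without inversions on a tree, with all vertex stabilizers in $\HH$ and all edge stabilizers separable in $G$.
\end{enumerate}
\end{defn}

Conditions (1) and (2) are preserved by intersecting with a subgroup and by taking preimages under a surjection.
It follows by induction that $\HH$ is closed under subgroups and under extensions.
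Passing to a normal core, we see that it also contains every group with a finite-index subgroup in $\HH$.

\begin{ex}
Amenable groups belong to $\HH$.
So do free groups, since they are residually finite and act freely on trees.
Hence $\HH$ contains the free-by-cyclic groups, the poly-free groups, the braid groups, and $\Z^2\rtimes SL_2(\Z)$.

A finitely generated right-angled Artin group is an HNN extension of a smaller one along a retract, and retracts of residually finite groups are separable.
Thus $\HH$ contains every group with a finite-index subgroup that embeds in such an Artin group.
These are the virtually special groups.
They include the finitely generated Coxeter groups \cite{HW}, the hyperbolic groups acting geometrically on CAT(0) cube complexes \cite{Agol}, and the fundamental groups of finite-volume hyperbolic $3$-manifolds \cite{Agol,Wise}.
\end{ex}

\begin{thm}\label{main}
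Let $\delta$ be a coaction of a group $G\in\HH$ on a $C^*$-algebra $A$.
Then every $\delta$-exotic ideal of $A$ is wild.
\end{thm}

\begin{proof}
Consider the class of groups for which the assertion holds for all coactions.
It contains the trivial group, which has no exotic ideals.
We must check that it is closed under the two operations of Definition~\ref{class}.
Let $J$ be $\delta$-exotic.

Suppose that $G/N$ is amenable and that the assertion holds for $N$.
Then $J\cap A_N\ne\{0\}$ by Lemma~\ref{amenable}, so $J$ is wild by Lemma~\ref{subgroup}.

Suppose that $G$ acts without inversions on a tree with separable edge stabilizers, and that the assertion holds for all vertex stabilizers.
If $J\cap A_{G_v}\ne\{0\}$ for some $v$, then $J$ is wild by Lemma~\ref{subgroup}.
Otherwise \eqref{standing} holds, and $J$ is wild by Theorem~\ref{tree theorem}.
\end{proof}

\begin{rem}\label{any group}
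By Lemma~\ref{subgroup}, a $\delta$-exotic ideal $J$ for a coaction of an arbitrary countable group is wild as soon as $J\cap A_H\ne\{0\}$ for some subgroup $H\in\HH$.
\end{rem}

\section{Exotic crossed products}\label{apps}

Combining Theorem~\ref{main} with Example~\ref{kernel} and Lemma~\ref{wild} gives the next two results.

\begin{cor}\label{normal}
Let $G\in\HH$.
Every coaction of $G$ on an exact or QWEP $C^*$-algebra is normal.
For any action $(B,\alpha)$ of $G$ and any nonzero $G$-invariant weak*-closed ideal $E$ of $B(G)$, the kernel of
\[
B\rtimes_{\alpha,E}G\to B\rtimes_{\alpha,r}G
\]
is either zero or wild.
In particular, if it is nonzero then it is neither exact nor QWEP.
\end{cor}

The same dichotomy holds for the full cross-sectional algebra of any Fell bundle over $G$.
It also holds for every correspondence crossed-product functor, since these admit dual coactions \cite[Theorem~5.6]{BEW}.

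\begin{cor}\label{group algebras}
Let $G\in\HH$, and let $E'\subsetneq E$ be nonzero $G$-invariant weak*-closed ideals of $B(G)$.
Then the kernel of $C^*_E(G)\to C^*_{E'}(G)$ is wild.
In particular, $C^*_E(G)$ is not QWEP unless $E=B_r(G)$.
\end{cor}

The reduced $C^*$-algebra of a free group is QWEP \cite[Section~13.3]{BO}.
So among the group $C^*$-algebras of a free group that carry a coaction, QWEP singles out the reduced one.

\begin{cor}\label{compact}
For an action of $G\in\HH$ on a compact Hausdorff space $Z$, the following are equivalent:
\begin{enumerate}
\item the action is amenable;
\item the full crossed product $C(Z)\rtimes G$ is nuclear;
\item $C(Z)\rtimes G$ is exact;
\item $C(Z)\rtimes G$ is QWEP.
\end{enumerate}
\end{cor}

\begin{proof}
It is standard that (1) implies (2), and that (2) implies (3) and (4).
By Corollary~\ref{normal}, each of (3) and (4) implies that the full and reduced crossed products coincide.
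Groups in $\HH$ are exact, by the permanence of exactness under extensions and actions on trees \cite[Chapter~5]{BO}.
For exact groups this coincidence implies amenability of the action, by a theorem of Matsumura \cite{Matsumura}.
\end{proof}

\begin{ex}
Let $G$ be any countable group containing $\F_2$, and let $2<p<\infty$.
Then the Brown-Guentner algebra $C^*_{\ell^p}(G)$ of \cite{BG} is not QWEP.
Indeed, it carries a coaction, because $\ell^p$-representations remain such after tensoring with any representation.
They also remain such after induction from $\F_2$ to $G$.
So by \cite{Okayasu} the kernel of the regular representation meets the closed span of $\F_2$ nontrivially, and Remark~\ref{any group} applies.
\end{ex}

The deformation of Section~\ref{trees} also extends Okayasu's continuum of completions to arbitrary actions.
The intermediate value argument is the one used for group algebras by Samei and Wiersma \cite{SW}.

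\begin{prop}
Let $G$ act without inversions on a tree with amenable vertex stabilizers; for instance, let $G$ be free.
If $(B,\alpha)$ is an action whose full and reduced crossed products differ, then it has continuum many distinct $E$-crossed products.
\end{prop}

\begin{proof}
Let $A=B\rtimes_\alpha G$, and let $J$ be the kernel of the regular representation.
Then \eqref{standing} holds by Lemmas~\ref{amenable} and~\ref{subgroup}.
Let $E_r$ be the weak*-closed ideal of $B(G)$ generated by the coefficients of $\sigma_r$.
It is nonzero and $G$-invariant.

By \cite[Lemma~6.3]{KLQ}, an element $x\in A$ maps to zero in $B\rtimes_{\alpha,E_r}G$ if and only if $E_r\cdot x=\{0\}$.
The set $\{f\in B(G):f\cdot x=0\}$ is a weak*-closed ideal.
So this happens if and only if $(\pi_0\boxtimes\sigma_r)(x)=0$, where $\pi_0$ is faithful.
Thus the norm of $a$ in $B\rtimes_{\alpha,E_r}G$ is the number $n_0(r)$ from the proof of Lemma~\ref{critical}, and this takes every value in $[\gamma,1]$.
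\end{proof}

Some hypothesis on the group is needed in Theorem~\ref{main}.

\begin{ex}
Let $G$ be infinite with property~(T).
Each finite-dimensional irreducible representation of $G$ corresponds to a direct summand of $C^*(G)$ \cite{Wang}.
Let $J$ be the ideal generated by these summands.
A representation vanishes on $J$ exactly when it has no nonzero finite-dimensional subrepresentation.
This property holds for $\lambda$, and it is preserved by tensoring with any representation.
So $J$ is exotic for the canonical coaction.
But $J$ is a direct sum of matrix algebras, and hence is not wild.
\end{ex}

The coaction is needed as well.
The completion $C^*_r(\F_2)\oplus\C$ of \cite[Example~3.20]{KLQ} is exact and QWEP, and the kernel of its regular representation is one-dimensional.

Our proof uses the tree both to deform the coaction and to make the labels noncommutative, and it uses separability to stay within matrices over $A$.
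We do not know how to dispense with either.

\begin{q}
Does Theorem~\ref{main} hold for every group with the Haagerup property?
Is there a nonamenable discrete group whose full $C^*$-algebra is QWEP?
\end{q}

\begin{thebibliography}{JNVWY20}

\bibitem[Ago13]{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[ABSW26]{ABSW}
B.~Anderson-Sackaney, M.~Brannan, N.~Spronk, and M.~Wiersma, \emph{Exotic quantum group and quantum hypergroup $C^*$-norms}, arXiv:2612.31612.

\bibitem[BGW16]{BGW}
P.~Baum, E.~Guentner, and R.~Willett, \emph{Expanders, exact crossed products, and the Baum-Connes conjecture}, Ann. K-Theory \textbf{1} (2016), 155--208.

\bibitem[BG13]{BG}
N.~P. Brown and E.~Guentner, \emph{New $C^*$-completions of discrete groups and related spaces}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1181--1193.

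\bibitem[BO08]{BO}
N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol.~88, Amer. Math. Soc., 2008.

\bibitem[BEW18]{BEW}
A.~Buss, S.~Echterhoff, and R.~Willett, \emph{Exotic crossed products and the Baum-Connes conjecture}, J. Reine Angew. Math. \textbf{740} (2018), 111--159.

\bibitem[EPZ21]{EPZ}
R.~Exel, D.~R. Pitts, and V.~Zarikian, \emph{Exotic ideals in free transformation group $C^*$-algebras}, arXiv:2109.06293.

\bibitem[Haa79]{Haagerup}
U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[HW10]{HW}
F.~Haglund and D.~T. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. \textbf{224} (2010), 1890--1903.

\bibitem[JNVWY20]{MIP}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

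\bibitem[JV84]{JV}
P.~Julg and A.~Valette, \emph{$K$-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree}, J. Funct. Anal. \textbf{58} (1984), 194--215.

\bibitem[KLQ13]{KLQ}
S.~Kaliszewski, M.~B. Landstad, and J.~Quigg, \emph{Exotic group $C^*$-algebras in noncommutative duality}, New York J. Math. \textbf{19} (2013), 689--711.

\bibitem[Kir93]{Kirchberg}
E.~Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem[KSSS26]{KSSS}
J.~Krajczok, E.~Samei, T.~Siebenand, and A.~Skalski, \emph{Crossed product functors associated to $\ell^p$-pseudofunctions}, arXiv:2604.26345.

\bibitem[Mat14]{Matsumura}
M.~Matsumura, \emph{A characterization of amenability of group actions on $C^*$-algebras}, J. Operator Theory \textbf{72} (2014), 41--47.

\bibitem[Oka14]{Okayasu}
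R.~Okayasu, \emph{Free group $C^*$-algebras associated with $\ell_p$}, Internat. J. Math. \textbf{25} (2014), 1450065.

\bibitem[Pis96]{Pisier}
G.~Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on $C^*$-norms}, J. Operator Theory \textbf{35} (1996), 317--335.

\bibitem[PS86]{PS}
T.~Pytlik and R.~Szwarc, \emph{An analytic family of uniformly bounded representations of free groups}, Acta Math. \textbf{157} (1986), 287--309.

\bibitem[Qui96]{Quigg}
J.~Quigg, \emph{Discrete $C^*$-coactions and $C^*$-algebraic bundles}, J. Austral. Math. Soc. Ser. A \textbf{60} (1996), 204--221.

\bibitem[RW16]{RW}
Z.-J. Ruan and M.~Wiersma, \emph{On exotic group $C^*$-algebras}, J. Funct. Anal. \textbf{271} (2016), 437--453.

\bibitem[SW24]{SW}
E.~Samei and M.~Wiersma, \emph{Exotic $C^*$-algebras of geometric groups}, J. Funct. Anal. \textbf{286} (2024), 110228.

\bibitem[Ser80]{Serre}
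J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem[Wan75]{Wang}
P.~S. Wang, \emph{On isolated points in the dual spaces of locally compact groups}, Math. Ann. \textbf{218} (1975), 19--34.

\bibitem[Was76]{Wassermann}
S.~Wassermann, \emph{On tensor products of certain group $C^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\bibitem[Wis21]{Wise}
D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies, vol.~209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
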